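\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\M}{{\bf M}}
\newcommand{\G}{{\bf G}}

\begin{document}
\title{How Close Can a Coupling Get to the Majorization Bound?\\
Optimal Guarantees for R\'enyi Entropies and for Any Number of Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $k$ discrete probability distributions, let $\z$ be their greatest lower bound in the majorization order. Cicalese, Gargano and Vaccaro constructed a coupling that majorizes the vector obtained by cutting each entry of $\z$ into $2^{\lceil\log k\rceil}$ equal parts. For $k=2$, its R\'enyi entropy of any order $\alpha$ therefore exceeds that of $\z$ by at most one bit. We find optimal forms of both statements, and show that the greedy algorithm attains them.

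For $k=2$ and every $0<\alpha\le1$, the best constant is
$\frac1{1-\alpha}\log\frac{\varphi^\alpha+1}{\varphi^{\alpha+2}-\varphi}$,
where $\varphi$ is the golden ratio and $\alpha=1$ is understood as a limit. For $\alpha>1$ we give an explicit constant that is optimal for an unbounded sequence of orders. For all $\alpha>1$ we also find the exact constant for inputs in which no entry of $\z$ is dominant.

For every $k\ge2$ we determine the best guarantee in the majorization order itself. The $N$ largest cells of the greedy coupling carry at least a fraction $1-(1-\frac{N}{kj})^k$ of the mass of the $j$ largest entries of $\z$, for all $N\le kj$. No coupling can guarantee a larger fraction, for any $k$ and any ratio $N/j$.
\end{abstract}

\section{Introduction and Motivations}

A \emph{coupling} of probability distributions $\p^{(1)},\dots,\p^{(k)}$ is a joint distribution that has them as marginals. Couplings of small entropy are used in causal inference \cite{KDVH}, in the order reduction of stochastic processes \cite{V12}, and in random number generation \cite{Li}. Minimizing the entropy is NP-hard already for $k=2$ \cite{KSS,V12}.

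Cicalese, Gargano and Vaccaro \cite{CGV} located the minimum by a simple formula. Every coupling is majorized by the greatest lower bound $\z=\p^{(1)}\wedge\dots\wedge\p^{(k)}$, and so has entropy at least $H(\z)$. Their main theorem gives, for two marginals, a coupling $\M$ with
\begin{equation}\label{eq:cgv}
H(\M)\le H(\p\wedge\q)+1 .
\end{equation}
For $k$ marginals they obtain $H(\z)+\lceil\log k\rceil$. Both bounds come from a stronger property: $\M$ majorizes the vector obtained by cutting each $z_j$ into $2^{\lceil\log k\rceil}$ equal parts. The bounds therefore hold for every R\'enyi entropy $H_\alpha$.

In this paper we ask for the best statements of these two kinds. In Section~\ref{sec:two} we study the best constant in \eqref{eq:cgv} for $H_\alpha$, namely
\begin{equation}\label{eq:gamma}
\gamma(\alpha)=\sup_{\p,\q}\Big(\min_{\M}H_\alpha(\M)-H_\alpha(\p\wedge\q)\Big),
\end{equation}
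where $\M$ ranges over the couplings of $\p$ and $\q$. We determine $\gamma(\alpha)$ for all $0<\alpha\le1$ and for an unbounded sequence of orders $\alpha>1$. For every other order we determine it when no entry of $\z$ dominates $\sum_jz_j^\alpha$. In all these cases the answer is given by one formula, built from Euclid's algorithm. In Section~\ref{sec:more} we replace the cutting into equal parts by the best possible rule, for every $k$. This gives a bound for all concave costs at once.

Several papers have improved on \cite{CGV}. Rossi \cite{Rossi} proved \eqref{eq:cgv} for the greedy algorithm of Kocaoglu et al.\ \cite{KDVH}. Li \cite{Li} cut each $z_j$ in proportions $\frac12,\frac14,\dots$ and obtained $H(\z)+2-2^{2-k}$, with a R\'enyi analogue. Compton \cite{C22} obtained $H(\z)+\log e$ for the greedy algorithm, and showed that this is optimal when $k$ is unbounded. Compton et al.\ \cite{CKQGK} gave examples showing $\gamma(1)\ge0.66$. To our knowledge, the published upper bound on $\gamma(\alpha)$ for $\alpha\le1$ has remained $1$, and no optimal splitting rule has been published for any fixed $k$.

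Another line of work compares a coupling with the optimum rather than with $\z$. The profile lower bound \cite{CKQGK,SY} shows that the greedy algorithm is within $0.53$ bits of the optimum for $k=2$, and within $1.22$ bits in general \cite{CKQGK}. R\'enyi versions are in \cite{MWW,YS}. Compton \cite{C25} gave an approximation scheme for fixed $k$. Wang \cite{Wang} gave one for arbitrary $k$ and every positive rational order. These schemes do not determine how far the optimum can be from $H_\alpha(\z)$. Our lower bounds hold for \emph{all} couplings, so they also apply to the output of these schemes.

We use three ideas from this literature. Hard instances with one large mass and many equal ones come from \cite{C22}. Uniform marginals with Fibonacci-type sizes appear among the examples of \cite{CKQGK}. Bounding the mass left to the greedy algorithm by $\sum_j\min\{p_j,t\}$ is also from \cite{CKQGK}; inequality \eqref{eq:count} below refines it.

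Two questions are not settled here. The first is the unrestricted value of $\gamma(\alpha)$ for the remaining orders $\alpha>1$; for instance, we obtain $0.5332<\gamma(2)<0.5341$. The second is the best constant for a single prescribed entropy when $k\ge3$.

\section{Mathematical Preliminaries}

Distributions have finite support, are listed in non-increasing order, and are padded with zeros when needed. A coupling is identified with the list of its cells. Logarithms written $\log$ are binary, and $y_+=\max\{y,0\}$.

We write $\x\preceq\y$, and say that $\y$ \emph{majorizes} $\x$, if every prefix sum of $\x$ is at most the corresponding prefix sum of $\y$. The greatest lower bound $\z=\bigwedge_i\p^{(i)}$ is the distribution whose prefix sums are the minima of those of the $\p^{(i)}$ \cite{CV}. For a non-negative vector $\x$, let
\[
F_\x(t)=\sum_j\min\{x_j,t\}.
\]

\begin{fact}[\cite{MO}]\label{fact}
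Two distributions satisfy $\x\preceq\y$ if and only if $F_\x(t)\ge F_\y(t)$ for all $t>0$. In that case $\sum_jf(x_j)\ge\sum_jf(y_j)$ for every continuous concave $f$ with $f(0)=0$.
\end{fact}

Fix $\alpha>0$. The R\'enyi entropy is $H_\alpha(\x)=\frac1{1-\alpha}\log\sum_jx_j^\alpha$, and $H_1=H$ is the Shannon entropy. To treat all orders together, put
\[
c(y)=\frac{y^\alpha-y}{1-\alpha},\qquad
\Delta(\mu)=\frac{\log\big(1+(1-\alpha)\mu\big)}{1-\alpha}.
\]
At $\alpha=1$ these are defined by their limits, $c(y)=-y\ln y$ and $\Delta(\mu)=\mu\log e$. Direct computation gives $c(0)=c(1)=0$ and
\begin{equation}\label{eq:c}
c''(y)=-\alpha y^{\alpha-2},\qquad c(y)-yc'(y)=y^\alpha,\qquad c(ty)=t^\alpha c(y)+y\,c(t),
\end{equation}
\begin{equation}\label{eq:int}
c(y)=\int_0^1\big(\min\{y,t\}-yt\big)\,\alpha t^{\alpha-2}\,dt\qquad(0\le y\le1).
\end{equation}
If $1+(1-\alpha)\mu>0$, then for any two distributions $\x$ and $\z$,
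\begin{equation}\label{eq:equiv}
\sum_jc(x_j)\le\sum_j\big(c(z_j)+\mu z_j^\alpha\big)
\iff H_\alpha(\x)\le H_\alpha(\z)+\Delta(\mu).
\end{equation}
The same equivalence holds with both inequalities reversed.

We shall use the greedy algorithm of \cite{KDVH}, shown as Algorithm~\ref{alg}. Each step empties an entry. Hence the steps fill distinct cells, and for supports of size $n$ there are at most $kn$ steps. With one heap per marginal, the running time is $O(k^2n\log n)$.

\begin{algorithm}[ht]
\caption{The greedy coupling $\G$ \cite{KDVH}}\label{alg}
\begin{algorithmic}[1]
\WHILE{some mass remains}
\STATE select a largest remaining entry in each marginal, breaking ties arbitrarily
\STATE let $g$ be the smallest selected entry
\STATE put mass $g$ in the cell of $\G$ indexed by the selected entries
\STATE subtract $g$ from each selected entry
\ENDWHILE
\end{algorithmic}
\end{algorithm}

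We call $g$ the \emph{piece} of the step. The pieces are non-increasing. The \emph{color} of a step is the index of a marginal whose selected entry equals $g$. If the color of the previous step qualifies, we keep it.

\section{Approximating $\min_\M H_\alpha(\M)$ for two marginals}\label{sec:two}

Let $\varphi=(1+\sqrt5)/2$ and $\rho=1/\varphi$, so that $\rho+\rho^2=1$. Our upper bound involves the constant
\begin{equation}\label{eq:mu}
\mu_\alpha=\max_{\rho\le x\le1}\Phi(x),\qquad\text{where}\quad
\Phi(x)=\frac{x\,\big(c(x)+c(1-x)\big)}{1-(1-x)^{1+\alpha}} .
\end{equation}
Our lower bound involves Euclid's algorithm. For $0<x<1$, let $d_0=1$, $d_1=x$ and
\[
\omega_s=\lfloor d_{s-1}/d_s\rfloor,\qquad d_{s+1}=d_{s-1}-\omega_sd_s ,
\]
stopping if a remainder vanishes. Define $J(0)=0$ and
\[
J(x)=\sum_{s\ge1}\omega_sd_s\,c(d_s),\qquad J^*=\sup_{0\le x<1}J(x).
\]
The series converges because $d_{s+2}\le d_s/2$.

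We need four lemmas, whose proofs are deferred to Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:mu}
(i) $c(\rho)/(1-\rho^{1+\alpha})=\Phi(\rho)\le\mu_\alpha\le1/(1+\alpha)$.

(ii) The maximum in \eqref{eq:mu} is attained at a unique point $x_\alpha<1$. This point is continuous in $\alpha$ and tends to $1$ as $\alpha\to\infty$.

(iii) If $\alpha\le1$, then $x_\alpha=\rho$.
\end{lemma}

\begin{lemma}\label{lem:pot}
For every run of Algorithm~\ref{alg} on two marginals, there are continuous concave functions $f_1,f_2$ on $[0,1]$, vanishing at $0$, with the following properties.

(i) $f_1(y)+f_2(y)\le c(y)+\mu_\alpha y^\alpha$ for all $y$.

(ii) A step with piece $g$ decreases $\sum_jf_1(p_j)+\sum_jf_2(q_j)$, evaluated on the remaining entries, by at least $c(g)$.
\end{lemma}

\begin{lemma}\label{lem:low}
Let $0<x<1$. Let $\p$ be uniform on $n$ points, and let $\q=\big(1-\frac{(n-1)x}n,\frac xn,\dots,\frac xn\big)$. Then $\z=\p\wedge\q=\p$, and every coupling $\M=[m_{ij}]$ of $\p$ and $\q$ satisfies
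\[
\sum_{i,j}c(m_{ij})\ge\sum_j\Big(c(z_j)+\big(1-\tfrac1n\big)J(x)\,z_j^\alpha\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:fine}
Let $\alpha>1$, $\lambda=(\alpha-1)J^*$ and $0<\eta<\frac12$. There is a constant $B=B(\alpha,\eta)$ such that any $\p,\q$, with $\z=\p\wedge\q$, have a coupling with
\[
\sum_{i,j}m_{ij}^\alpha\ge(1-2\eta)\big((1+\eta)^{1-\alpha}-(1+\eta)\lambda\big)\sum_jz_j^\alpha-Bz_1^\alpha .
\]
\end{lemma}

We can now prove the results of this section.

\begin{theorem}\label{thm:upper}
For any $\p,\q$, the coupling $\G$ output by Algorithm~\ref{alg} satisfies, simultaneously for all $\alpha>0$,
\[
H_\alpha(\G)\le H_\alpha(\p\wedge\q)+\Delta(\mu_\alpha).
\]
\end{theorem}
\begin{IEEEproof}
Let $\z=\p\wedge\q$. Sum Lemma~\ref{lem:pot}(ii) over the steps, and then use Fact~\ref{fact} and Lemma~\ref{lem:pot}(i):
\[
\sum_gc(g)\le\sum_jf_1(p_j)+\sum_jf_2(q_j)\le\sum_j(f_1+f_2)(z_j)\le\sum_j\big(c(z_j)+\mu_\alpha z_j^\alpha\big).
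\]
By Lemma~\ref{lem:mu}(i) we have $1+(1-\alpha)\mu_\alpha>0$, so \eqref{eq:equiv} applies.
\end{IEEEproof}

\begin{theorem}\label{thm:exact}
For all $\alpha>0$ we have $\Delta(J^*)\le\gamma(\alpha)\le\Delta(\mu_\alpha)$. Both inequalities are equalities for every $\alpha\le1$, and for an unbounded sequence of orders $\alpha>1$. In particular,
\[
\gamma(\alpha)=\frac1{1-\alpha}\log\frac{\varphi^\alpha+1}{\varphi^{\alpha+2}-\varphi}\qquad(0<\alpha<1),
\]
and $\gamma(1)$ is the limit $\log\varphi$ of this expression.
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:upper} and Lemma~\ref{lem:low}, with $n\to\infty$, give $J^*\le\mu_\alpha$ and the two inequalities.

For an integer $j\ge1$, let $x^{(j)}$ be the positive root of $x^2=j(1-x)$. Then $x^{(1)}=\rho$, and $x^{(j)}$ increases to $1$. Take $x=x^{(j)}$ and $r=1-x$. Euclid's algorithm gives $d_2=r$ and $d_3=x-jr=xr$, so $d_{s+2}=rd_s$ for all $s$. Using $\omega_sd_s=d_{s-1}-d_{s+1}$, $c(d_0)=0$ and \eqref{eq:c}, we get
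\begin{align*}
J(x)&=\sum_{s\ge1}\big(d_{s-1}c(d_s)-d_sc(d_{s-1})\big)=\sum_{s\ge1}d_{s-1}^{1+\alpha}\,c(d_s/d_{s-1})\\
&=\frac{c(x)+xc(r)-rc(x)}{1-r^{1+\alpha}}=\Phi(x).
\end{align*}
Thus $J^*=\mu_\alpha$ whenever $x_\alpha$ is one of the points $x^{(j)}$. By Lemma~\ref{lem:mu}(iii), this holds for all $\alpha\le1$.

By Lemma~\ref{lem:mu}(ii) and the intermediate value theorem, each $x^{(j)}$ with $j\ge2$ equals $x_{\alpha_j}$ for some $\alpha_j>1$. These orders are unbounded, since $x_\alpha$ stays away from $1$ on every compact set of orders. The closed form follows by substituting $\mu_\alpha=c(\rho)/(1-\rho^{1+\alpha})$ in $\Delta$.
\end{IEEEproof}

For example, $\gamma(1/2)\approx0.816$. For $\alpha=2$ one finds $\mu_2=4/\sqrt3-2$ and $J(\rho)=\rho/2$, which give the bounds on $\gamma(2)$ stated in the Introduction. The next theorem shows that $\Delta(J^*)$ is the exact constant for the remaining orders too, provided that no entry of $\z$ is dominant.

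\begin{theorem}\label{thm:fine}
Let $\alpha>1$. Let $\gamma_\varepsilon(\alpha)$ be the supremum in \eqref{eq:gamma}, restricted to the pairs for which $\z=\p\wedge\q$ satisfies $z_1^\alpha\le\varepsilon\sum_jz_j^\alpha$. Then $\lim_{\varepsilon\to0}\gamma_\varepsilon(\alpha)=\Delta(J^*)$.
\end{theorem}
\begin{IEEEproof}
The pairs of Lemma~\ref{lem:low} satisfy the restriction when $n\ge1/\varepsilon$. Hence $\gamma_\varepsilon(\alpha)\ge\Delta(J^*)$. For the converse, apply Lemma~\ref{lem:fine}, and let first $\varepsilon$ and then $\eta$ tend to $0$. Note that $1-\lambda>0$, since $J^*\le\mu_\alpha\le1/(1+\alpha)$.
\end{IEEEproof}

\subsection{The analysis of the bounds: technical lemmas}\label{sec:lemmas}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:mu}]
Throughout, $r=1-x$, so $r\le\rho^2<x$.

(i) The value of $\Phi(\rho)$ follows from $c(\rho^2)=(\rho^\alpha+\rho)c(\rho)$ and $\rho+\rho^2=1$. The function $\Theta(y)=c(y)+(y^{1+\alpha}-1)/(1+\alpha)$ is concave on $[0,1]$, and $\Theta(1)=\Theta'(1)=0$. So $\Theta\le0$ there, and by \eqref{eq:c},
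\[
x\big(c(x)+c(r)\big)-\frac{1-r^{1+\alpha}}{1+\alpha}=\Theta(x)+x^{1+\alpha}\Theta(r/x)\le0 .
\]

(ii) For $0\le\mu\le1/(1+\alpha)$, let $E_\mu(r)=\mu(1-r^{1+\alpha})-x\big(c(x)+c(r)\big)$. On $(0,\rho^2]$,
\[
E_\mu''(r)=\alpha r^{\alpha-2}\big(x-\mu(1+\alpha)r\big)+2\big(c'(r)-c'(x)\big)+\alpha x^{\alpha-1}>0 .
\]
The maximizers of $\Phi$ correspond to the zeros of $E_{\mu_\alpha}$, which is non-negative and strictly convex. So there is exactly one, and it is less than $1$ because $\Phi(1)=0$. Uniqueness and the joint continuity of $\Phi$ in $(\alpha,x)$ imply that $x_\alpha$ is continuous. For $\alpha>1$,
\[
(\alpha-1)\Phi(x)=x\,\frac{1-x^\alpha-r^\alpha}{1-r^{1+\alpha}}\le x ,
\]
and the left side tends to $x$ as $\alpha\to\infty$, for each $x<1$. Hence $x_\alpha\to1$.

(iii) By continuity we may assume $\alpha<1$. Put $\mu=\Phi(\rho)$ and $\sigma=\rho^\alpha$, so that $(1-\alpha)\mu=(\sigma-\rho)/(1-\rho\sigma)$. The function $E_\mu$ is convex and vanishes at $\rho^2$, so it suffices to show $E_\mu'(\rho^2)\le0$. Using $1+\rho=1/\rho$,
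\[
(1-\alpha)E_\mu'(\rho^2)=(1+\alpha)\frac{\sigma(1-\sigma^2)}{1-\rho\sigma}+\sigma^2-1-\frac{\alpha\sigma^2}\rho
=\frac{(\sigma/\rho-1)(1-\sigma^2-\alpha\sigma)}{1-\rho\sigma}.
\]
Here $\sigma>\rho$. By the convexity of $\sinh$ on $[0,\infty)$, we also have $1/\sigma-\sigma=2\sinh(\alpha\ln\varphi)\le2\alpha\sinh(\ln\varphi)=\alpha$. So the expression is non-positive.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:pot}]
Write $\mu=\mu_\alpha$, $C(y)=c(y)+\mu y^\alpha$ and $\Gamma=1+(1-\alpha)\mu$. Lemma~\ref{lem:mu}(i) gives $\Gamma\ge2\mu$.

\emph{Intercepts.} The \emph{intercept} of a line is its value at $0$. For $0\le x<y$, let $I_f(x,y)$ be the intercept of the chord of $f$ over $[x,y]$. Thus
\begin{equation}\label{eq:I}
f(x)=\frac xyf(y)+\Big(1-\frac xy\Big)I_f(x,y),\qquad
\frac{f(x)}x-\frac{f(y)}y=I_f(x,y)\Big(\frac1x-\frac1y\Big),
\end{equation}
where the second form requires $x>0$. If $f$ is concave, then $I_f$ is non-decreasing in each argument, and it lies between the intercepts of the right tangent at $x$ and the left tangent at $y$. Two concave pieces that meet at a positive point form a concave function if the left tangent there has intercept at most that of the right tangent.

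The function $C$ is concave, and its tangent at $y$ has intercept $\Gamma y^\alpha$. For $0\le y<t$, define
\[
\psi(y,t)=I_C(y,t)-\mu y^\alpha,\qquad
u_t(y)=\Big(1-\frac yt\Big)\psi(y,t)=c(y)+\frac{\mu y^{1+\alpha}}t-\frac ytC(t).
\]
These functions have three properties.
\begin{itemize}
\item[(a)] $u_t$ is concave on $[0,t]$, and its tangent at $y$ has intercept at least $(\Gamma-\mu)y^\alpha$. Indeed, $u_t''(y)=-\alpha y^{\alpha-2}(1-\mu(1+\alpha)y/t)\le0$. The intercept is $y^\alpha(1-\alpha\mu y/t)$, and $1-\alpha\mu=\Gamma-\mu$.
\item[(b)] $\psi(y,t)$ is non-decreasing in $y$, and $\psi(y,t)\ge\mu y^\alpha$. This follows from (a), because $u_t(t)=0$ gives $\psi(y,t)=I_{u_t}(y,t)$.
\item[(c)] $\psi(y,t)\le\mu t^\alpha$ for $y\le\rho t$. Indeed, $u_t(\rho t)=t^\alpha(c(\rho)+\mu\rho^{1+\alpha}-\mu\rho)\le(1-\rho)\mu t^\alpha$ by Lemma~\ref{lem:mu}(i), and (b) applies.
\end{itemize}

\emph{Phases.} Divide the run into \emph{phases} $1,\dots,S$, the maximal sequences of consecutive steps with the same color. Let $\ell_s$ be the last piece of phase $s$, and put $\ell_0=2$. Add an empty phase $S+1$, of the opposite color to phase $S$, with $\ell_{S+1}=0$.

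After phase $s-1$, the marginal of its color has no entry larger than $\ell_{s-1}$. Also, the color changes only when it must. So, if a step of phase $s$ has piece $g$ and selects the entry $A$ in the marginal of the other color, then
\begin{equation}\label{eq:phase}
\ell_s\le g<\ell_{s-1},\qquad g\le A\le\ell_{s-1}.
\end{equation}
In particular, the $\ell_s$ are strictly decreasing.

\emph{Construction.} We define $f_1,f_2$ on $[0,2]$ from right to left. Start with $f_1(2)=C(2)$, $f_2(2)=0$ and $\beta_0=\mu\ell_0^\alpha$. When dealing with phase $s$, write $t=\ell_{s-1}$ and $x=\ell_s$. Let $h$ denote the function whose index is the color of the phase, and $f$ the other one. Put
\begin{equation}\label{eq:beta}
\beta_s=I_C(x,t)-\min\{\beta_{s-1},\psi(x,t)\}=\max\{\mu x^\alpha,\;I_C(x,t)-\beta_{s-1}\},
\end{equation}
and, for $x\le y<t$,
\[
h(y)=\frac yth(t)+\Big(1-\frac yt\Big)\min\{\beta_{s-1},\psi(y,t)\},\qquad
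f(y)=\frac ytf(t)+\Big(1-\frac yt\Big)\beta_s .
\]
By induction, using \eqref{eq:I}, \eqref{eq:beta} and (b),
\begin{equation}\label{eq:inv}
f_1(\ell_s)+f_2(\ell_s)=C(\ell_s),\qquad\mu\ell_s^\alpha\le\beta_s\le\psi(\ell_s,\ell_{s-1}).
\end{equation}
Since $I_C(0,t)=\psi(0,t)=0$, both functions vanish at $0$.

\emph{Concavity.} On $[x,t]$ the function $f$ is affine, and $h$ is concave by (a). Consider the junction $x=\ell_s$, for $1\le s\le S$. Below $x$ the two functions exchange roles.

The left tangent of $f$ at $x$ has intercept at most $\beta_s$, and its right tangent has intercept $\beta_s$. The left tangent of $h$ has intercept $\beta_{s+1}$. By (a), its right tangent has intercept at least
\[
\beta^*=\min\{\beta_{s-1},(\Gamma-\mu)x^\alpha\}\ge\mu x^\alpha .
\]
We have $\mu\ell_{s+1}^\alpha\le\beta^*$. By \eqref{eq:beta} we also have
\[
I_C(\ell_{s+1},x)-\beta_s\le\min\{I_C(x,t),\Gamma x^\alpha\}-\beta_s\le\beta^* .
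\]
Hence $\beta_{s+1}\le\beta^*$, and $f_1,f_2$ are concave. Both right tangents at $\ell_s$ have intercept at least $\mu\ell_s^\alpha$, so
\begin{equation}\label{eq:lowint}
I_{f_i}(\ell_s,y)\ge\mu\ell_s^\alpha\qquad(i=1,2,\quad y>\ell_s).
\end{equation}

\emph{Property (i).} By \eqref{eq:I} and \eqref{eq:inv}, we need
$\min\{\beta_{s-1},\psi(y,t)\}+\beta_s\le I_C(y,t)$ for $x\le y<t$.
If $\beta_s=\mu x^\alpha$, this follows from the definition of $\psi$. Otherwise $\beta_{s-1}+\beta_s=I_C(x,t)\le I_C(y,t)$.

\emph{Property (ii).} Consider a step of phase $s$ as in \eqref{eq:phase}, and let $r=t-g>0$. The decrease is $h(g)+f(A)-f(A-g)$. Since $f$ is concave, this is at least
\[
D=h(g)+f(t)-f(r).
\]

\emph{Case 1: $\psi(g,t)\le\beta_{s-1}$.} By (b) and \eqref{eq:beta}, $\beta_s=\mu x^\alpha\le\mu g^\alpha$. The slope of $f$ on $[x,t]$ is $(f(t)-\beta_s)/t$, and its slopes further left are no smaller. Therefore
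\[
D\ge\frac gth(t)+u_t(g)+\frac gt\big(f(t)-\beta_s\big)=c(g)+\frac gt(\mu g^\alpha-\beta_s)\ge c(g).
\]

\emph{Case 2: $\psi(g,t)>\beta_{s-1}$.} By (c) and \eqref{eq:inv}, $g>\rho t$. Hence $r<\rho^2t<g$. We claim that
\begin{equation}\label{eq:key}
\frac{f(r)}r+\frac{h(g)}g\le\frac{c(r)}r+\frac{\mu r^\alpha}g .
\end{equation}
Let $w>r$ be any point with $f(w)+h(w)\le C(w)$ and $I_f(r,w)\le\psi(r,w)$. Then \eqref{eq:I} gives
\begin{equation}\label{eq:w}
\frac{f(r)}r+\frac{h(w)}w\le\frac{C(w)}w+\psi(r,w)\Big(\frac1r-\frac1w\Big)=\frac{c(r)}r+\frac{\mu r^\alpha}w .
\end{equation}
Suppose first that $r\ge x$. Then $x<\rho t$, so $\beta_s=\mu x^\alpha$ by (c). Thus $I_f(r,g)=\beta_s\le\mu r^\alpha\le\psi(r,g)$, and \eqref{eq:w} with $w=g$ is the claim.

Suppose next that $r<x$. Choose $j\ge s$ with $\ell_{j+1}\le r<\ell_j$, and take $w=\ell_j\le g$. By construction, $I_f(r,w)$ equals either $\min\{\beta_j,\psi(r,w)\}$ or $\beta_{j+1}$. Both are at most $\psi(r,w)$, by \eqref{eq:inv} and (b). So \eqref{eq:w} holds. By \eqref{eq:I} and \eqref{eq:lowint},
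\[
\frac{h(g)}g\le\frac{h(w)}w-\mu r^\alpha\Big(\frac1w-\frac1g\Big),
\]
and \eqref{eq:key} follows.

In the present case, $\frac tgh(g)=h(t)+\frac rg\beta_{s-1}\ge h(t)+\frac rg\mu t^\alpha$. Using \eqref{eq:key} to bound $f(r)$, we get
\[
D\ge\frac tgh(g)+f(t)-c(r)-\frac{\mu r^{1+\alpha}}g
\ge c(t)-c(r)+\mu\,\frac{t^{1+\alpha}-r^{1+\alpha}}g .
\]
Finally, $g/t\in[\rho,1]$, so \eqref{eq:c} and \eqref{eq:mu} give
\[
c(g)+c(r)-c(t)=t^\alpha\big(c(g/t)+c(r/t)\big)\le\mu\,\frac{t^{1+\alpha}-r^{1+\alpha}}g .
\]
Hence $D\ge c(g)$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:low}]
The uniform distribution on $n$ points is majorized by $\q$, so $\z=\p$. Consider the matrix $n\M$. Its rows have sum $1$, and all its columns except the first have sum $x$. We first prove that
\begin{equation}\label{eq:node}
F_{n\M}(t)-nt\ge(n-1)(t-t^2)\qquad\text{for }t=d_s>0,\ s\ge1 .
\end{equation}

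Define non-negative integer vectors $v_s=(a_s,b_s)$ by $v_0=(1,0)$, $v_1=(0,1)$ and $v_{s+1}=v_{s-1}+\omega_sv_s$. By induction, $v_{s-1},v_s$ form a basis of $\mathbb Z^2$, and
\[
a_s-b_sx=(-1)^sd_s,\qquad b_sd_{s-1}+b_{s-1}d_s=1 .
\]
Put $\theta=b_st\in[0,1]$.

Form the bipartite graph on rows and columns whose edges are the cells larger than $t$. We distribute $F_{n\M}(t)$ among its connected components. An edge contributes $t$ to its component. Every other cell gives a fraction of its mass to its row and the rest to its column. The row's fraction is $1-\theta$ if $s$ is even, and $\theta$ if $s$ is odd.

Take a component that avoids the first column, with $a$ rows and $b$ columns. It has at least $a+b-1$ edges, of total mass at most $\min\{a,bx\}$. So the non-edge mass is at least $(a-bx)_+$ in its rows, and at least $(bx-a)_+$ in its columns. With $\delta=(-1)^s(a-bx)$, the component therefore receives at least
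\[
t(a+b-1)+(1-\theta)\delta_++\theta(-\delta)_+=t(a+b-1)+\delta_+-\theta\delta .
\]
Write $(a,b)=iv_s+jv_{s-1}$ with integers $i,j$. Then $\delta=it-jd_{s-1}$ and $tb-b_s\delta=j$, so $\theta\delta=t^2b-tj$.

We claim that $\delta_++tj\ge t$. This is clear if $j\ge1$. If $j\le0$, then $i\ge1$, because $(a,b)$ is non-negative and non-zero. In that case $\delta+tj=it-j(d_{s-1}-t)\ge t$. It follows that the component receives at least $ta+(t-t^2)b$.

The component of the first column, with $a$ rows and $b$ other columns, has at least $a+b$ edges. It receives at least the same amount. Summing over the components proves \eqref{eq:node}.

Inequality \eqref{eq:node} also holds at $t=0$ and $t=1$, and its left side is concave in $t$. Hence $F_{n\M}(t)-nt\ge(n-1)\Lambda(t)$ on $[0,1]$, where $\Lambda$ interpolates $t-t^2$ linearly between the nodes $0$ and $d_s$, $s\ge0$. At $d_s$, for $s\ge1$, the slope of $\Lambda$ drops by $d_{s-1}-d_{s+1}=\omega_sd_s$. Since $\Lambda(0)=\Lambda(1)=0$,
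\[
\Lambda(t)=\sum_{s\ge1}\omega_sd_s\big(\min\{d_s,t\}-d_st\big).
\]
Integrating as in \eqref{eq:int} gives $\sum c(nm_{ij})\ge(n-1)J(x)$. The lemma follows, because \eqref{eq:c} gives
\[
\sum c(m_{ij})=n\,c(1/n)+n^{-\alpha}\sum c(nm_{ij}),
\]
and $\sum_jz_j^\alpha=n^{1-\alpha}$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:fine}]
Put $\zeta=(1+\eta)^{1-\alpha}-(1+\eta)\lambda$. We may assume $\zeta>0$.

Dissect an $a\times b$ rectangle by repeatedly cutting off a largest square. Let $e(a,b)=\frac1{ab}\sum\sigma^{1+\alpha}$, where $\sigma$ ranges over the sides of the squares. The function $e$ is symmetric, and $e(a,b)\le\min\{a,b\}^{\alpha-1}$. Write $b=(j+x)a$, with $j$ an integer and $0\le x<1$. Since $\sum_s\omega_sd_s^2=x$,
\begin{equation}\label{eq:e}
e(a,b)=\frac{a^\alpha}b\big(j+x-(\alpha-1)J(x)\big)\ge a^{\alpha-1}-\lambda\frac{a^\alpha}b .
\end{equation}

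Lay the entries of $\p$ (the rows) along $[0,1]$, as consecutive intervals of non-increasing length. Do the same for $\q$ (the columns). Let $a(u)$ and $b(u)$ be the lengths of the row and the column containing $u$. Let $\bar a(u)$ and $\bar b(u)$ be these lengths rounded down to integer powers of $1+\eta$.

\emph{An integral estimate.} Let $Z(u)$ and $Y(u)$ be the maximum and the minimum of $\int_0^u1/a$ and $\int_0^u1/b$. Both are piecewise linear, $Z$ is convex, and $\{Z',Y'\}=\{1/a,1/b\}$ outside a finite set. By \eqref{eq:e} and the symmetry of $e$,
\[
e(\bar a,\bar b)\ge(1+\eta)^{1-\alpha}(Z')^{1-\alpha}-(1+\eta)\lambda\,(Z')^{-\alpha}Y' .
\]
Since $Y\le Z$ and $(Z')^{-\alpha}$ is non-increasing, summation by parts gives $\int(Z')^{-\alpha}Y'\le\int(Z')^{1-\alpha}$.

The prefix sums of $\z$ are the minima of those of $\p$ and $\q$. So $Z$ increases by $1$ on each of the consecutive intervals of lengths $z_j>0$. Jensen's inequality then gives $\int(Z')^{1-\alpha}\ge\sum_jz_j^\alpha$. Altogether,
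\begin{equation}\label{eq:cont}
\int_0^1e(\bar a,\bar b)\,du\ge\zeta\sum_jz_j^\alpha .
\end{equation}

\emph{Blocks.} Let $d\le z_1$ be a power of $1+\eta$. The set on which $\min\{\bar a,\bar b\}=d$ splits into intervals, called \emph{blocks}, whose number is bounded in terms of $\eta$. On a \emph{balanced} block, $\bar a$ and $\bar b$ are constant and at most $d/\eta$. On an \emph{unbalanced} block, one of them equals $d$ and the other exceeds $d/\eta$ throughout. Using only the mass inside a block, we construct cells with
\begin{equation}\label{eq:block}
\sum m^\alpha\ge(1-2\eta)\int_{\rm block}e(\bar a,\bar b)\,du-B_0d^\alpha ,
\end{equation}
where $B_0$ depends only on $\alpha$ and $\eta$. Let $w$ be the length of the block.

Suppose the block is unbalanced, say with $\bar b=d$. At most $\eta w/d+3$ of the columns meeting it fail to lie both inside the block and inside a single row. They cover length at most $2\eta w+6d$. Each of the other columns becomes one cell, of mass at least $d$. This gives \eqref{eq:block}.

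Suppose the block is balanced, and put $T=w/((1+\eta)\bar a\bar b)$. The block contains at least $T\bar b-2$ whole rows and at least $T\bar a-2$ whole columns. Trim them to lengths $\bar a$ and $\bar b$.

In general, suppose we have at least $Tb-2$ rows of length $a$ and at least $Ta-2$ columns of length $b$, with $a\ge b>0$. Match $\lceil Tb-2\rceil_+$ rows with as many columns, creating cells of mass $b$. This leaves at least $Tb-2$ rows of length $a-b$, and at least $T(a-b)-2$ columns of length $b$. The case $a<b$ is symmetric. So we can follow the dissection of the $\bar a\times\bar b$ rectangle, and a square of side $\sigma\le d$ contributes at least $(T\sigma-2)\sigma^\alpha$.

Only finitely many ratios $\bar a/\bar b$ occur in balanced blocks. Hence there is $L=L(\alpha,\eta)$ such that the first $L$ squares always account for at least a fraction $1-\eta$ of $\sum\sigma^{1+\alpha}$. They contribute at least $\frac{1-\eta}{1+\eta}\,w\,e(\bar a,\bar b)-2Ld^\alpha$, which gives \eqref{eq:block}.

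Now sum \eqref{eq:block} over all blocks, and use \eqref{eq:cont}. The error terms form a geometric series bounded by $Bz_1^\alpha$. Couple the unused mass arbitrarily. Since $\alpha>1$, adding mass or merging cells cannot decrease $\sum m^\alpha$.
\end{IEEEproof}

\subsection{Why Euclid's algorithm appears: an informal description}

Suppose that all rows have mass $1$ and all columns have mass $x<1$. The greedy algorithm subtracts columns from rows until the rows become the smaller ones, and then the roles are exchanged. The successive piece sizes are the remainders $d_s$, and $J(x)$ is their cost.

A hard instance keeps these sizes close together for as long as possible. The obstacle is the inequality $d_{s+1}\le d_{s-1}-d_s$, which is an equality at every step exactly when $x=\rho$. In the proof of Lemma~\ref{lem:pot}, the functions $f_1,f_2$ act as dual prices for rows and columns. Case~2 is the case in which two sizes are close, so that the small remainder $r$ must be taken into account.

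\section{Extending the result to any number of marginals}\label{sec:more}

Let $k\ge2$ and $\z=\bigwedge_{i=1}^k\p^{(i)}$. Suppose that every $z_j$ is split according to a fixed distribution $\bf r$, as in \cite{CGV} and \cite{Li}. By Fact~\ref{fact}, a coupling $\M$ majorizes the resulting vector exactly when
\begin{equation}\label{eq:kernel}
F_\M(t)\le\sum_{j:\,z_j>0}z_j\,\kappa(t/z_j)\qquad\text{for all }t>0,
\end{equation}
with $\kappa=F_{\bf r}$. A smaller $\kappa$ is a stronger guarantee. We shall prove that there is a smallest admissible function, namely
\[
\kappa_k(\tau)=\begin{cases}k\tau-(k-1)\,\tau^{k/(k-1)}&\text{if }0\le\tau\le1,\\ 1&\text{if }\tau\ge1.\end{cases}
\]
Write $K_t(y)=y\,\kappa_k(t/y)$ and $K_t(0)=0$. Thus $K_t(y)=y$ for $y\le t$, and
\[
K_t(y)=kt-(k-1)\,t\,(t/y)^{1/(k-1)}\qquad(y\ge t).
\]
This function of $y$ is concave and non-decreasing. We need the following lemma, which is proved in Section~\ref{sec:game}.

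\begin{lemma}\label{lem:game}
Let $y_1\ge\dots\ge y_N>y_{N+1}=t>0$ and $i_1,\dots,i_{N+1}\in\{1,\dots,k\}$. Define a square matrix $A=[a_{sl}]$ by
\[
a_{sl}=\begin{cases}y_s&\text{if }l\le s,\\ y_l&\text{if }l>s\text{ and }i_l=i_s,\\ 0&\text{otherwise.}\end{cases}
\]
There is a probability vector $\nu$ such that $(A\nu)_s\ge t$ for all $s$, and $\sum_l\nu_l\min\{y,y_l\}\le K_t(y)$ for all $y\ge0$.
\end{lemma}

\begin{theorem}\label{thm:k}
For any $k$ distributions, the greedy coupling satisfies \eqref{eq:kernel} with $\kappa=\kappa_k$. Conversely, let $\kappa$ be any function such that every $k$-tuple of distributions has a coupling satisfying \eqref{eq:kernel}. Then $\kappa(\tau)\ge\kappa_k(\tau)$ for all $\tau>0$.
\end{theorem}
\begin{IEEEproof}
Fix $t>0$. Let $y_1,\dots,y_N$ be the pieces larger than $t$, and let $R$ be the total mass of the other pieces. Put $y_{N+1}=t$. Let $i_s$ be the color of step $s$, with $i_{N+1}$ arbitrary if there is no such step. Put $w_s=1$ for $s\le N$ and $w_{N+1}=R/t$, so that $F_\G(t)=t\sum_sw_s$.

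Let $l\le N+1$. After $l-1$ steps, the remaining entries of $\p^{(i_l)}$ are at most $y_l$, and their sum is $\sum_{s\ge l}w_sy_s$. Moreover, the earlier steps of color $i_l$ have emptied distinct entries of $\p^{(i_l)}$, each of initial size at least $y_l$. Together with Fact~\ref{fact}, this gives
\begin{equation}\label{eq:count}
F_\z(y_l)\ge F_{\p^{(i_l)}}(y_l)\ge\sum_{s\ge l}w_sy_s+y_l\,\big|\{s<l:i_s=i_l\}\big|=\sum_sw_sa_{sl}.
\end{equation}
Average \eqref{eq:count} with the weights $\nu_l$ of Lemma~\ref{lem:game}:
\[
F_\G(t)\le\sum_sw_s(A\nu)_s\le\sum_l\nu_lF_\z(y_l)=\sum_j\sum_l\nu_l\min\{z_j,y_l\}\le\sum_jK_t(z_j).
\]
This proves the first assertion.

For the converse, fix $0<\tau<1$ and put $\theta=\tau^{1/(k-1)}$. For $0\le i<k$, let $\p^{(i+1)}$ have $n-1$ entries equal to $\theta^i/n$, and one entry holding the rest of the mass. Then $\z=\p^{(1)}$ is uniform on $n$ points.

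Let $\M$ be any coupling, and let $W_i$ be the total mass of its cells of size at most $\theta^i/n$. The small entries of $\p^{(i+1)}$ consist of such cells, so $W_i\ge(1-\frac1n)\theta^i$. A cell $m\le\theta^i/n$ satisfies $\min\{m,\tau/n\}\ge\tau\theta^{-i}m$. Therefore
\begin{equation}\label{eq:tight}
F_\M(\tau/n)\ge\tau W_0+\sum_{i=1}^{k-1}\tau\big(\theta^{-i}-\theta^{1-i}\big)W_i
\ge\Big(1-\frac1n\Big)\tau\big(1+(k-1)(1-\theta)\big)=\Big(1-\frac1n\Big)\kappa_k(\tau).
\end{equation}
The right side of \eqref{eq:kernel} at $t=\tau/n$ equals $\kappa(\tau)$. Letting $n\to\infty$ gives $\kappa(\tau)\ge\kappa_k(\tau)$. For $\tau\ge1$, the same instances have $F_\M(\tau/n)=1$.
\end{IEEEproof}

In terms of prefix sums, Theorem~\ref{thm:k} reads as follows.

\begin{corollary}\label{cor:top}
For all positive integers $N\le kj$, the $N$ largest cells of $\G$ have total mass at least
\[
\Big(1-\Big(1-\frac N{kj}\Big)^k\Big)(z_1+\dots+z_j).
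\]
For every $k$ and every ratio $N/j$, the factor cannot be increased, even if $\G$ is replaced by the best coupling.
\end{corollary}
\begin{IEEEproof}
Put $s=N/j$ and $\tau_s=(1-s/k)^{k-1}$. The tangent to the concave function $\kappa_k$ at $\tau_s$ gives
\[
\kappa_k(\tau)\le s\tau+(1-s/k)^k .
\]
Use this bound for the first $j$ terms of \eqref{eq:kernel}, and $\kappa_k\le1$ for the others:
\[
F_\G(t)\le Nt+1-\big(1-(1-s/k)^k\big)(z_1+\dots+z_j).
\]
If the $N$ largest cells of a coupling $\M$ have mass $V$, then $F_\M(t)\le Nt+1-V$, with equality when $t$ is the $N$th largest cell. This proves the bound.

For optimality we may assume $s<k$. Take the instances of \eqref{eq:tight} with $\tau=\tau_s$, $j=n$ and $N=sn$ an integer. Every coupling has $V\le1+s\tau_s-(1-\frac1n)\kappa_k(\tau_s)$. As $n\to\infty$, the right side tends to $1-(1-s/k)^k$.
\end{IEEEproof}

For example, when $k=2$, the $j$ largest cells of $\G$ carry at least $\frac34(z_1+\dots+z_j)$, and $\frac34$ is optimal. Theorem~\ref{thm:k} also bounds every R\'enyi entropy.

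\begin{corollary}\label{cor:renyi}
For all $k\ge2$ and $\alpha>0$,
\[
H_\alpha(\G)\le H_\alpha(\z)+\frac1{1-\alpha}\log\frac k{1+\alpha(k-1)} .
\]
For $\alpha=1$ this reads $H(\G)\le H(\z)+(1-\frac1k)\log e$.
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:int} and Theorem~\ref{thm:k},
\[
\sum_gc(g)-\sum_jc(z_j)\le\sum_j\int_0^{z_j}\big(K_t(z_j)-t\big)\,\alpha t^{\alpha-2}\,dt
=\frac{k-1}{1+\alpha(k-1)}\sum_jz_j^\alpha .
\]
Now apply \eqref{eq:equiv}.
\end{IEEEproof}

For every $k$, the Shannon constant is smaller than each of $\lceil\log k\rceil$ \cite{CGV}, $2-2^{2-k}$ \cite{Li} and $\log e$ \cite{C22}. We do not claim that the constants of Corollary~\ref{cor:renyi} are optimal. The extremal instances in Theorem~\ref{thm:k} depend on $\tau$, and for $k=2$ Theorem~\ref{thm:upper} is stronger.

\subsection{The proof of the technical lemma}\label{sec:game}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:game}]
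Every finite symmetric two-player game has a symmetric equilibrium in mixed strategies \cite[Theorem~2]{Nash}. Apply this to the game with payoff matrix $-A$. We obtain a probability vector $\nu$ and a number $v$ such that $(A\nu)_s\ge v$ for all $s$, with equality whenever $\nu_s>0$.

Row $N+1$ gives $t\ge v$. The largest index $s$ with $\nu_s>0$ gives $v=y_s\ge t$. Hence $v=t$, which is the first assertion.

For the second, define
\[
W_s=\sum_{l\le s}\nu_l,\qquad \xi_i(s)=1-\frac1t\sum_{l>s,\ i_l=i}y_l\nu_l\qquad(1\le i\le k).
\]
Then $(A\nu)_s=y_sW_s+t\,(1-\xi_{i_s}(s))$, and so
\begin{equation}\label{eq:eq}
y_sW_s=t\,\xi_{i_s}(s)\qquad\text{whenever }\nu_s>0 .
\end{equation}

We claim that, whenever $W_s>0$, all the $\xi_i(s)$ are positive and
\begin{equation}\label{eq:prod}
W_s=\prod_{i=1}^k\xi_i(s).
\end{equation}
This is clear for $s=N+1$. Suppose it holds for $s$, and that $W_{s-1}>0$. If $\nu_s=0$, nothing changes from $s$ to $s-1$. Otherwise only the factor with index $i_s$ changes. By \eqref{eq:eq}, it passes from $y_sW_s/t$ to $y_s(W_s-\nu_s)/t=y_sW_{s-1}/t$. So both sides of \eqref{eq:prod} are multiplied by $W_{s-1}/W_s$, and the claim follows by downward induction.

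Let $U(y)=\sum_l\nu_l\min\{y,y_l\}$, and let $\nu_s>0$. By \eqref{eq:eq} and \eqref{eq:prod}, $\prod_{i\ne i_s}\xi_i(s)=t/y_s$. The inequality between the arithmetic and geometric means gives
\[
U(y_s)=y_sW_s+t\sum_{i=1}^k\big(1-\xi_i(s)\big)=kt-t\sum_{i\ne i_s}\xi_i(s)\le K_t(y_s).
\]
The function $U$ vanishes at $0$. It is piecewise linear with breakpoints only at these points $y_s$, and it is constant beyond the largest of them. Since $K_t$ is concave and non-decreasing, $U\le K_t$ everywhere.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{CGV} F.~Cicalese, L.~Gargano and U.~Vaccaro, ``How to find a joint probability distribution of minimum entropy (almost) given the marginals,'' arXiv:1701.05243, 2017. Extended version: ``Minimum-entropy couplings and their applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{CV} F.~Cicalese and U.~Vaccaro, ``Supermodularity and subadditivity properties of the entropy on the majorization lattice,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.
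\bibitem{C22} S.~Compton, ``A tighter approximation guarantee for greedy minimum entropy coupling,'' arXiv:2203.05108, 2022.
\bibitem{C25} S.~Compton, ``Efficient $\varepsilon$-approximate minimum-entropy couplings,'' arXiv:2509.19598, 2025.
\bibitem{CKQGK} S.~Compton, D.~Katz, B.~Qi, K.~Greenewald and M.~Kocaoglu, ``Minimum-entropy coupling approximation guarantees beyond the majorization barrier,'' arXiv:2302.11838, 2023.
\bibitem{KDVH} M.~Kocaoglu, A.~G.~Dimakis, S.~Vishwanath and B.~Hassibi, ``Entropic causal inference,'' in \emph{Proc. AAAI}, 2017.
\bibitem{KSS} M.~Kova\v{c}evi\'c, I.~Stanojevi\'c and V.~\v{S}enk, ``On the entropy of couplings,'' \emph{Information and Computation}, vol.~242, 2015.
\bibitem{Li} C.~T.~Li, ``Efficient approximate minimum entropy coupling of multiple probability distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{MWW} Y.-J.~Ma, F.~Wang and X.-Y.~Wu, ``Efficient approximate minimum-R\'enyi entropy couplings,'' 2025.
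\bibitem{MO} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.
\bibitem{Nash} J.~Nash, ``Non-cooperative games,'' \emph{Annals of Mathematics}, vol.~54, 1951.
\bibitem{Rossi} M.~Rossi, ``Greedy additive approximation algorithms for minimum-entropy coupling problem,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{SY} Y.~Y.~Shkel and A.~K.~Yadav, ``Information spectrum converse for minimum entropy couplings and functional representations,'' arXiv:2305.05745, 2023.
\bibitem{V12} M.~Vidyasagar, ``A metric between probability distributions on finite sets of different cardinalities and applications to order reduction,'' \emph{IEEE Trans. Automatic Control}, vol.~57, 2012.
\bibitem{Wang} H.~Wang, ``The approximation complexity of minimum-entropy and concave-cost couplings,'' arXiv:2612.12535, 2026.
\bibitem{YS} A.~K.~Yadav and Y.~Y.~Shkel, ``Approximation guarantees for minimum R\'enyi entropy functional representations,'' in \emph{Proc. IEEE ISIT}, 2025.
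\end{thebibliography}

\appendix
\subsection{A numerical example}

Let $\p=\frac1{25}(5,5,5,5,5)$ and $\q=\frac1{25}(8,8,3,3,3)$, so that $\z=\p$. One run of Algorithm~\ref{alg} gives
\[
\G=\frac1{25}\begin{pmatrix}
5&0&0&0&0\\
0&5&0&0&0\\
3&0&0&2&0\\
0&3&0&0&2\\
0&0&3&1&1
\end{pmatrix}.
\]
There are four phases. Their last pieces, multiplied by $25$, are $5,3,2,1$, the successive remainders in Euclid's algorithm.

We have $H(\G)-H(\z)\approx0.663$ and $H_{1/2}(\G)-H_{1/2}(\z)\approx0.750$. The worst-case values given by Theorem~\ref{thm:exact} are approximately $0.694$ and $0.816$.

At $t=\frac3{25},\frac2{25},\frac1{25}$, the function $F_\G(t)$ equals $\frac{21}{25},\frac{16}{25},\frac9{25}$. These are exactly the values of $\kappa_2(5t)$, so the bound of Theorem~\ref{thm:k} is attained at all three points.

\end{document}
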